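# Strong Pebbles, Weak Pebbles, and the Simple Groups of the Syntactic Monoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A walking automaton with nested pebbles may be allowed to lift a pebble from anywhere (a *strong* pebble) or only at the place where it lies (a *weak* pebble). On words and trees the two conventions define the same languages, but the known translation is non-elementary. We show that this cost is unavoidable. On words, replacing $k$ strong pebbles by weak ones costs a tower of exponentials of height exactly $k-1$, however many weak pebbles are granted. The lower bound carries over to trees.

On pictures there is no translation at all. A deterministic automaton with two strong pebbles accepts a language that no nondeterministic automaton with weak pebbles accepts. With three strong pebbles, even alternation does not make up the difference.

The proofs adapt Matz's method of measuring a picture language by the syntactic monoids of its height fragments. Our measure is the largest alternating group that divides the monoid. A weak pebble acts on the monoid by a block product with a small factor, and so cannot create a large simple group.

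**Keywords:** Pebble automata, picture languages, succinctness, transitive closure logic, syntactic monoid, block product

## 1 Introduction

A pebble automaton walks over its input and marks positions with finitely many pebbles. The pebbles are *nested* if only the one dropped last can be lifted. Such automata have been studied on words [GH96] and on trees [EH99], and they underlie a standard model of XML transformations [MSV03].

There are two conventions for lifting. A weak pebble must be picked up at its position. A strong pebble can be retrieved from a distance, while the head stays where it is. The distinction goes back to the physical and abstract markers of Blum and Hewitt [BH67].

Strong pebbles are the ones that arise from logic. Engelfriet and Hoogeboom [EH07] proved that deterministic automata with nested strong pebbles capture first-order logic with unary deterministic transitive closure. Their result holds on words, trees, and grids. On trees, Bojańczyk, Samuelides, Schwentick, and Segoufin then showed that the convention has no effect on expressive power.

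**Theorem 1.1 ([BSSS06]).** *On finite binary trees, every automaton with $k$ nested strong pebbles is equivalent to one with $k$ nested weak pebbles. Determinism can be preserved.*

Their construction increases the number of states by a tower of exponentials whose height grows with $k$. To our knowledge, two questions have remained open since.

1. Can this non-elementary blow-up be avoided? (See [BSSS06, SS07].)
2. Does the equivalence extend to the other structures covered by [EH07], in particular to grids?

We answer both in the negative (Corollaries 2.4 and 2.3). On words we also determine the exact height of the tower (Theorem 2.5). On pictures we obtain a hierarchy: a $k$-th strong pebble cannot be replaced by any number of weak pebbles dropped before the other $k-1$.

The usual tools do not separate the two models. Weak pebbles already yield non-elementary savings over one-way automata [GH96], so counting one-way states is of no use when the number of weak pebbles is unrestricted. Emptiness on trees is $k$-EXPTIME-complete for $k$ pebbles of either kind [SS07]. Recent size bounds for two-way automata concern other resources, namely nondeterminism [OAI26] and pebbles that are never lifted [KO26].

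Matz [Mat12] met the same obstacle for first-order quantifiers, which also increase the number of states without bound. He regarded the pictures of height $m$ in a language as a word language and measured its syntactic monoid by Krohn–Rhodes complexity. A first-order quantifier acts on that monoid by a block product with an aperiodic factor [RT89, Str94], which does not increase the measure. Our proofs follow this plan.

The measure has to be changed, because between two uses of a weak pebble the automaton walks, and a walk may contribute groups. We therefore ignore how many layers of groups there are and record only how large a *simple* group can be. That simple groups cannot be assembled from smaller factors is the classical primeness principle of [KR65]. The acknowledgments of [Mat12] mention symmetric subgroups as an earlier approach to that paper's result. Other known ingredients are credited where they are used.

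## 2 Basic Notions

We write $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$.

### 2.1 Pictures and Height Fragments

A *picture* over a finite alphabet $\Gamma$ is a non-empty matrix with entries in $\Gamma$. A picture of height $m$ is also a word over the alphabet $\Gamma^m$ of columns. For a picture language $L$, the *height-$m$ fragment* $L[m]$ is the word language formed by its pictures of height $m$. Words are pictures of height $1$.

### 2.2 Pebble Automata

An automaton receives its input between two border columns, filled with $\vdash$ and $\dashv$. It has a finite state set $Q$, one head, and pebbles $1,\dots,k$. At any time the pebbles on the input are $1,\dots,j$ for some $j\geq0$.

A transition may depend on the state, on $j$, on the letter and the pebbles under the head, and on whether the head is in the top or bottom row. It changes the state and performs one of the following actions:

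- stay, or move to an adjacent cell;
- drop pebble $j+1$ on the current cell;
- lift pebble $j$, without moving the head.

A *weak* pebble can be lifted only if it lies on the current cell. A *strong* pebble can always be lifted. Runs start in the initial state in the top left corner, with no pebbles down. They accept by reaching a final state there, again with no pebbles down. Automata are nondeterministic unless stated otherwise.

An automaton is *weak* if all its pebbles are weak. It has *type $(a,b)$* if its first $a$ pebbles are weak and the remaining $b$ are strong. Since a strong pebble may be used as a weak one, every $k$-pebble automaton can be regarded as having type $(0,k)$.

Automata on binary trees are defined in the same way. They start and accept at the root and move along edges. They see whether the current node is the root, a left child, or a right child, and whether it is a leaf.

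### 2.3 Syntactic Monoid and Degree

All monoids other than free ones are finite. The syntactic monoid of a regular language $L$ is denoted $M(L)$. We write $M\prec N$, and say that $M$ *divides* $N$, if $M$ is a homomorphic image of a subsemigroup of $N$. If membership of a word in $L$ depends only on its image under a morphism into $N$, then $M(L)\prec N$. A *subgroup* of a monoid is a subsemigroup that is a group; its identity may be any idempotent.

Let $S_n$ and $A_n$ be the symmetric and alternating groups. We define the *degree* by
$$\deg M=\max\big(\{4\}\cup\{n\geq5 : A_n\prec M\}\big),\qquad \deg L=\deg M(L).$$

**Lemma 2.1.**

1. *If $M\prec N$, then $\deg M\leq\deg N$.*
2. *The degree of a monoid is the largest degree of one of its subgroups.*
3. *If $K$ is a normal subgroup of a group $G$, then $\deg G=\max\{\deg K,\deg G/K\}$.*
4. *$\deg(M\times N)=\max\{\deg M,\deg N\}$, and $\deg S_n=\max\{4,n\}$.*

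**Proof.** Division is transitive. A group that divides a finite monoid is a quotient of one of its subgroups, and a simple group that divides $G$ divides $K$ or $G/K$ (see [Eil76]). Since $A_n$ is simple for $n\geq5$, this gives (1)–(3). A subgroup of $M\times N$ embeds in the product of its two projections, so the first part of (4) follows. The second part follows by comparing group orders. $\square$

The set of non-empty words has a two-element syntactic monoid. By (4), removing the empty word from a language does not increase its degree, so we disregard that word.

### 2.4 Height Fragment Technique and Results

Following [Mat12], we separate classes of automata by the growth of $m\mapsto\deg L[m]$. Our main theorem gives the growth rates. Parts (1) and (2) are proved in Section 4, and parts (3) and (4) in Section 3.

**Theorem 2.2.**

1. *If $L$ is accepted by a weak automaton with $s$ states, then $\deg L[m]\leq\max\{4,sm\}$.*
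2. *If $L$ is accepted by an automaton of type $(a,b)$ with $s$ states and $b\geq1$, then $\deg L[m]\leq\exp_{b-1}(c_b\,s^2m^2)$. The constant $c_b$ depends only on $b$.*
3. *For every $k\geq2$, some deterministic $k$-pebble automaton accepts a picture language $P_k$ with $\deg P_k[m]\geq\exp_{k-2}(m^3)$ for all $m$.*
4. *For all $k\geq2$ and $n\geq1$, some deterministic $k$-pebble automaton with $O(n+k)$ states accepts a word language $L_{k,n}$ with $\deg L_{k,n}\geq\exp_{k-1}(n)$. The alphabet has size $O(k)$ and does not depend on $n$.*

*In (3) and (4), only pebble $1$ is strong.*

Comparing (3) with (1) and (2) for large $m$ gives the following.

**Corollary 2.3.** *Let $k\geq2$. The language $P_k$ is accepted by a deterministic automaton with $k$ strong pebbles, but by no automaton of type $(a,k-1)$, for any $a$. In particular, no weak automaton accepts $P_2$.*

By [EH07], $P_2$ is definable in first-order logic with unary deterministic transitive closure. So the automata characterization of that logic on grids fails for weak pebbles.

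**Corollary 2.4.** *Let $k\geq2$ and $n\geq3$. There is a deterministic word automaton with $k$ strong pebbles and $O(n+k)$ states such that every equivalent weak automaton, with any number of pebbles, has at least $\exp_{k-1}(n)$ states. The same holds on binary trees with the bound $\frac12\exp_{k-1}(n)$.*

**Proof.** For words, combine (4) with the case $m=1$ of (1).

For trees, let $\mathrm{comb}(w)$ be the tree whose rightmost branch is labelled ${\vdash}w{\dashv}$ and whose left children are all leaves labelled $0$. Run the automaton for $L_{k,n}$ along the rightmost branch. This is a tree automaton that accepts $\mathrm{comb}(w)$ iff $w\in L_{k,n}$.

Suppose an equivalent weak tree automaton has $s$ states. Place the rightmost branch of a comb in the top row of a picture of height $2$, and each left leaf below its parent. The tree automaton becomes a weak picture automaton with $s$ states, for some language $L'$. Now $L_{k,n}$ is the inverse image of $L'[2]$ under the morphism that puts a $0$ below each letter. Hence $M(L_{k,n})\prec M(L'[2])$, and (1) gives $\exp_{k-1}(n)\leq2s$. $\square$

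Taking $k=n$ shows that no elementary translation exists. On words the height of the tower is exact, by the next theorem, which is proved in Section 5.

**Theorem 2.5.** *Fix $k\geq1$. Every word automaton with $k$ strong pebbles and $s$ states is equivalent to a weak automaton with two pebbles and $\exp_{k-1}(O(s^2))$ states.*

In Section 4.5 we extend the lower bounds to alternating automata.

**Theorem 2.6.** *If $L$ is accepted by an alternating weak automaton with $s$ states, then $\deg L[m]\leq3\,(2sm+2)!$. Hence no such automaton accepts $P_3$. For fixed $k\geq3$, one that accepts $L_{k,n}$ needs $\exp_{k-2}(\Omega(n))$ states.*

There is also a consequence for the monadic hierarchy. For each $k\geq1$, Section 3 of [Mat12] constructs a monadic $\Sigma_k$ picture language $L$ such that $M(L[m])$ contains the monoid of all binary relations on $f(m)$ points, where $f$ grows $k$-fold exponentially. That monoid contains $S_{f(m)}$, so Theorem 2.2(2) applies.

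**Corollary 2.7.** *For every $k\geq1$, some monadic $\Sigma_k$ picture language is accepted by no automaton of type $(a,k)$, for any $a$. In particular, some existential monadic picture language is accepted by no weak automaton.*

## 3 Expressibility Result

The input of our automata describes a sequence of transpositions of a large set $V$. The automaton follows one element through the sequence, and pebble $1$ points to an occurrence of the current element. To update that pointer, it has to be lifted from a distance.

The elements of $V$ are written with nested counters in the style of Stockmeyer [Sto74]. Comparing such counters with one additional pebble per level is a known technique; compare [GH96, SS07].

### 3.1 Codes

We define sets $V_1,V_2,\dots$ and a code $\langle v\rangle$ for each element. Only the first level differs between words and pictures.

- *Words.* Let $V_1=\{0,1\}^n$ and $\langle v\rangle={[_1}\,v\,{]_1}$.
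- *Pictures of height $m$.* Let $V_1=\{1,\dots,m\}^3$ and $\langle v\rangle={[_1}\,c_1c_2c_3\,{]_1}$. The column $c_t$ has a $1$ in row $v_t$ and $0$ elsewhere. Every other symbol used in this section stands for the column with that symbol on top and $0$ below.

Let $V_{j+1}$ be the set of maps $V_j\to\{+,-\}$. If $v_1,\dots,v_r$ is a fixed enumeration of $V_j$, the code of $f\in V_{j+1}$ is
$$\langle f\rangle={[_{j+1}}\ \langle v_1\rangle f(v_1)\ \cdots\ \langle v_r\rangle f(v_r)\ {]_{j+1}}.$$
We call the $\langle v_i\rangle$ the *entries* of this code, and $f(v_i)$ the *sign* of an entry.

Fix $k\geq2$ and let $V=V_{k-1}$. Then $|V|=\exp_{k-1}(n)$ for words, and $|V|=\exp_{k-2}(m^3)$ for pictures.

### 3.2 Comparing Two Codes

The head can find any pebble by scanning the input. It can also move the last pebble, by going there, lifting it, walking, and dropping it again. Neither operation needs a strong pebble.

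**Lemma 3.1.** *Let $1\leq j\leq k-1$ and $i=k-j$. Suppose that exactly $i+1$ pebbles are down, and that pebbles $i$ and $i+1$ lie on the opening brackets of two codes $X$ and $Y$ of level $j$. A deterministic procedure $E_j$ decides whether $X$ and $Y$ encode the same element. It uses only weak lifts, never lifts pebbles $1,\dots,i$, and ends with the initial placement of pebbles. It has $O(n+j)$ states on words and $O(j)$ states on pictures, independently of $m$.*

**Proof.** We use induction on $j$.

Let $j=1$, on words. Move pebble $i+1$ over the bits of $Y$. For each bit, store its value and count its distance from the opening bracket. Go to pebble $i$, count the same distance down, and compare the bit found there. This takes $O(n)$ states.

Let $j=1$, on pictures. For $t=1,2,3$, put pebble $i+1$ on the $1$ in the column $c_t$ of $Y$. Go to pebble $i$, and from there to the $1$ in the column $c_t$ of $X$. Sweep that row from border to border. The two columns agree iff the sweep meets pebble $i+1$.

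Let $j\geq2$. Move pebble $i+1$ successively to the opening brackets of the entries of $Y$. For each placement, move pebble $i+2$ over the opening brackets of the entries of $X$, and call $E_{j-1}$ each time. Exactly one of these calls succeeds. Store the sign of that entry of $X$, lift pebble $i+2$, and compare with the sign of the entry at pebble $i+1$. The codes encode the same element iff all these signs agree.

In every case, pebble $i+1$ is finally returned to the opening bracket of $Y$. The procedure $E_{j-1}$ is called from one place in $E_j$, and no data is held during the call. So each level adds a constant number of states. $\square$

### 3.3 Assembling the Languages

An *instruction* is a word $\#\langle u\rangle\langle v\rangle$ with distinct $u,v\in V$. It denotes the transposition of $u$ and $v$. For a sequence $w$ of instructions, let $\pi_w$ be the product of its transpositions, applied from left to right.

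**Lemma 3.2.** *There is a deterministic $k$-pebble automaton, with only pebble $1$ strong, that accepts $\langle x\rangle\,w\,{*}\,\langle y\rangle$ iff $x\pi_w=y$. This holds for all $x,y\in V$ and all sequences $w$ of instructions. The automaton has $O(n+k)$ states on words and $O(k)$ states on pictures.*

**Proof.** Drop pebble $1$ on the opening bracket of $\langle x\rangle$. Process the instructions from left to right. The invariant is that pebble $1$ marks a code of the image of $x$ under the instructions processed so far.

To process an instruction, put pebble $2$ on each of its two codes in turn and call $E_{k-1}$. If neither call succeeds, lift pebble $2$ and walk on to the next instruction. If one succeeds, lift pebble $2$, then lift pebble $1$ from a distance. The head is still inside the instruction. Drop pebble $1$ on the other code of the instruction, and walk on.

After the symbol $*$, compare $\langle y\rangle$ with the code at pebble $1$ in the same way. If they agree, remove the pebbles and accept. $\square$

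**Proof of Theorem 2.2(3) and (4).** Let $P_k$ and $L_{k,n}$ be the languages accepted by the two versions of this automaton. Their members of other shapes play no role. Let $L$ be $P_k[m]$ or $L_{k,n}$.

Suppose two sequences $w,w'$ of instructions are syntactically congruent for $L$. The contexts $\langle x\rangle\cdots{*}\,\langle y\rangle$ show that $\pi_w=\pi_{w'}$. So $w\mapsto\pi_w$ induces a morphism from a submonoid of $M(L)$ to the symmetric group on $V$. It is onto, since transpositions generate that group. Thus $\deg L\geq|V|$. $\square$

**Remark 3.3.** Two pebbles are needed for a deterministic witness. Consider a deterministic automaton with one strong pebble. Whenever its head is on the pebble, a weak automaton can store the state and simulate the run until it returns to the pebble or lifts it elsewhere. In the first case it continues from there. In the second it finds the pebble, lifts it, and replays that part of the run. The replay never returns to the pebble's cell, so the pebble is not missed.

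## 4 Non-Expressibility Result

Relations are composed from left to right. Let $B_r$ be the monoid of binary relations on $\{1,\dots,r\}$.

### 4.1 Groups in the Monoid of a Two-Way Automaton

The first lemma is classical (see [MP69]).

**Lemma 4.1.** *Every subgroup of $B_r$ embeds in $S_r$.*

**Proof.** Let $G$ be a subgroup with identity $e$, and let $\mathcal X=\{Xe: X\subseteq\{1,\dots,r\}\}$. The group acts on $\mathcal X$ by the union-preserving bijections $X\mapsto Xg$. The action is faithful, because $\{i\}g=(\{i\}e)g$.

Call a non-empty member of $\mathcal X$ *irreducible* if it is not a union of smaller members. Every member is a union of irreducible ones, so $G$ permutes the irreducible members faithfully. Each of them has the form $\{i\}e$, so there are at most $r$. $\square$

A *walker* has a finite state set $Y$ and, for each letter, a set of transitions $(y,d,y')$ with $d\in\{-1,0,1\}$. It is a two-way nondeterministic automaton without initial or final states.

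The *behaviour* of a word consists of four relations $LL,LR,RL,RR$ on $Y$. For example, $(y,y')\in LR$ if the walker, started in state $y$ on the first letter, can leave the word to the right in state $y'$. In general the first symbol names the end where the walk starts, and the second the end where it leaves. For the empty word, $LR$ and $RL$ are the identity and the other two are empty.

Behaviours form a monoid $T$ with $|T|\leq2^{4|Y|^2}$, and the map from words to behaviours is a morphism [Bir89]. Cutting a walk where it passes between two factors gives
$$\begin{aligned}
LR(gh)&=LR(g)\,\big(LL(h)RR(g)\big)^*\,LR(h), & LL(gh)&\supseteq LL(g),\\
RL(gh)&=RL(h)\,\big(RR(g)LL(h)\big)^*\,RL(g), & RR(gh)&\supseteq RR(h).
\end{aligned}$$

The *return relation* at a position is the set of pairs $(y,y')$ such that the walker can go from state $y$ at that position to state $y'$ at the same position. It is determined by the letter there and the behaviours of the two remaining factors.

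**Lemma 4.2.** $\deg T\leq\max\{4,|Y|\}$.

**Proof.** Let $G$ be a subgroup of $T$ with identity $e$, and let $g\in G$. From $g=eg$ and $e=gg^{-1}$ we obtain $LL(g)=LL(e)$. Symmetrically, $RR(g)=RR(e)$. Put
$$\alpha(g)=LR(g)\,\big(LL(e)RR(e)\big)^*,\qquad \beta(g)=RL(g^{-1})\,\big(RR(e)LL(e)\big)^*.$$
By the formulas above, $\alpha$ and $\beta$ are semigroup morphisms from $G$ to $B_{|Y|}$. Moreover,
$$LR(g)=LR(ge)=\alpha(g)LR(e),\qquad RL(g)=RL(eg)=\beta(g^{-1})RL(e).$$
If $g$ lies in the kernel of $(\alpha,\beta)$, then so does $g^{-1}$. All four relations of $g$ then equal those of $e$. Hence $G$ embeds in $B_{|Y|}\times B_{|Y|}$, and Lemmas 2.1 and 4.1 apply. $\square$

### 4.2 The Block Product

Let $\eta:\Delta^*\to M$ be a morphism. For $w=c_1\cdots c_n$ and $l,r\in M$, let $\mathrm{ann}(l,w,r)$ be the word over $M\times\Delta\times M$ whose $t$-th letter is
$$\big(l\,\eta(c_1\cdots c_{t-1}),\ c_t,\ \eta(c_{t+1}\cdots c_n)\,r\big).$$
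We call it an *annotation* of $w$ by $\eta$. It satisfies
$$\mathrm{ann}(l,uv,r)=\mathrm{ann}(l,u,\eta(v)r)\ \mathrm{ann}(l\eta(u),v,r).\tag{1}$$

The *block product* $N\,\square\,M$ [RT89, Str94] is the set $N^{M\times M}\times M$ with the multiplication
$$(F,x)(F',x')=(F'',xx'),\qquad F''(l,r)=F(l,x'r)\,F'(lx,r).$$
Given a second morphism $\theta:(M\times\Delta\times M)^*\to N$, define
$$(\theta\,\square\,\eta)(w)=(F_w,\eta(w)),\qquad F_w(l,r)=\theta(\mathrm{ann}(l,w,r)).$$
By (1), this is a morphism from $\Delta^*$ to $N\,\square\,M$.

The next lemma is the standard primeness of simple groups. It takes the place of the Fundamental Lemma of Complexity in [Mat12].

**Lemma 4.3.** $\deg(N\,\square\,M)\leq\max\{\deg N,\deg M\}$.

**Proof.** Let $G$ be a subgroup with identity $(E,e)$. Projection to the second component maps $G$ onto a subgroup of $M$. Its kernel $K$ consists of the elements of $G$ of the form $(F,e)$.

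Map $(F,e)\in K$ to the function $(l,r)\mapsto F(le,er)$. Since $e^2=e$, this is a morphism from $K$ to the direct power $N^{M\times M}$. It is injective, because $(F,e)=(E,e)(F,e)(E,e)$ gives
$$F(l,r)=E(l,er)\,F(le,er)\,E(le,r).$$
Now apply Lemma 2.1. $\square$

### 4.3 Removing One Pebble

Fix an automaton $\mathcal A$ with state set $Q$ and a height $m$. Let $Z=Q\times\{1,\dots,m\}$. A pair $(z,t)$ with $z\in Z$ specifies the state and the row of the head through $z$, and its column through $t$.

Let $\Delta_j$ be the alphabet of columns, including border columns, in which the cells also record which of the pebbles $1,\dots,j$ they carry. Thus $\Delta_j\subseteq\Delta_{j+1}$. A *$j$-tape* is a bordered picture with pebbles $1,\dots,j$ placed on it, read as a word over $\Delta_j$. For $c\in\Delta_j$, let $c^i$ be $c$ with pebble $j+1$ added in row $i$.

**Definition 4.4.** A *presentation of level $j$* consists of a morphism $\eta:\Delta_j^*\to M$ and a walker $W$ over $M\times\Delta_j\times M$ with state set $Y\supseteq Z$. For every $j$-tape $w$, all $z,z'\in Z$, and all columns $t,t'$, the following must be equivalent:

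- $W$ can walk from $(z,t)$ to $(z',t')$ on $\mathrm{ann}(1,w,1)$;
- $\mathcal A$ has a run from $(z,t)$ to $(z',t')$ that starts and ends with exactly these $j$ pebbles and lifts none of them.

The next lemma isolates the difference between the two kinds of pebble. Both lead to the same block product. For a strong pebble, the walker must in addition carry an element of the monoid. Carrying a description of the part that contains the pebble is also the idea behind the simulation in [BSSS06].

**Lemma 4.5.** *Let $(\eta,W)$ present level $j+1$, with monoid $M$ and state set $Y$. Let $\theta$ be the behaviour morphism of $W$, with monoid $T$. Let $\eta':\Delta_j^*\to T\,\square\,M$ be the restriction of $\theta\,\square\,\eta$. Then level $j$ has a presentation $(\eta',W')$ whose state set $Y'$ satisfies:*

1. *$Y'=Z$ if pebble $j+1$ is weak;*
2. *$|Y'|\leq3|Y||M|$ if pebble $j+1$ is strong.*

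**Proof.** A run at level $j$ consists of ordinary moves and *calls*. A call consists of a drop of pebble $j+1$, a run at level $j+1$, and a lift. We give $W'$ the ordinary moves of $\mathcal A$, and it remains to simulate the calls. In this proof, $\mathrm{ann}$ refers to $\eta$.

Let the tape be $ucv$, with $c$ in column $t$. There $W'$ reads the letter $(\eta'(u),c,\eta'(v))$. This letter determines $\eta(u)$ and $\eta(v)$, and the behaviours of $\mathrm{ann}(l,u,r)$ and $\mathrm{ann}(l,v,r)$ for *all* $l,r\in M$.

If the pebble is dropped in row $i$ of this column, the call is described by a walk of $W$ on
$$\mathrm{ann}(1,uc^iv,1)=\mathrm{ann}(1,u,\eta(c^iv))\ \ (\eta(u),c^i,\eta(v))\ \ \mathrm{ann}(\eta(uc^i),v,1).\tag{2}$$
Hence the letter read by $W'$ determines the return relation of $W$ at column $t$ of (2). So it determines all calls that start and end in column $t$. We add each of them to $W'$ as a stationary transition. If the pebble is weak, there are no other calls, and (1) is proved.

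Now let the pebble be strong, and consider calls that end to the right of column $t$. We add states $(y,l)\in Y\times M$. In such a state, $W$ has just entered the current column from the left in state $y$, and will never go left of it again. The element $l$ is the $\eta$-value of the part of $uc^iv$ strictly to the left of the current column.

At column $t$, the walker $W'$ may go from $z\in Z$ one step to the right, into $(y,\eta(uc^i))$. This is allowed if $y$ is reached from $z$ by a drop in row $i$, then a pair of the return relation of (2), then a right move of $W$.

Suppose $W'$ is in state $(y,l)$ at a later column, with letter $c_1$ and remaining suffix $v_1$. The suffix of (2) that starts here is
$$(l,c_1,\eta(v_1))\ \ \mathrm{ann}(l\eta(c_1),v_1,1).$$
From $l$ and the letter it reads, $W'$ knows the return relation at the first position of this suffix, taken as a word on its own. For each pair $(y,y_1)$ in that relation, we allow two kinds of transition.

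- If $W$ can move right from $y_1$ into $y_2$, then $W'$ can move right into $(y_2,l\eta(c_1))$.
- If $y_1\in Z$ and $\mathcal A$ can lift the pebble here, passing from $y_1$ to $z'$, then $W'$ can stay and enter $z'$.

Every passage of $W'$ through the new states joins up to a walk of $W$ on (2), and thus to a call. Conversely, take a walk of $W$ from column $t$ to a column $t'>t$. Cut it at its last visits to the columns $t,t+1,\dots,t'-1$. After its last visit to one of these columns, the walk stays to the right of it. So the pieces have exactly the form allowed above.

Calls that end to the left are treated symmetrically, with a second copy of $Y\times M$. In total, $|Y'|=|Z|+2|Y||M|\leq3|Y||M|$. $\square$

### 4.4 Using the Degree

**Proof of Theorem 2.2(1) and (2).** Let $\mathcal A$ have type $(a,b)$, where $b=0$ is allowed. Level $a+b$ has a presentation with the trivial monoid and state set $Z$, since no further pebble can be dropped. Lemma 4.5 yields presentations $(\eta_j,W_j)$ of all lower levels. Let $M_j$, $Y_j$, $\theta_j$, and $T_j$ be the corresponding monoids, state sets, behaviour morphisms, and behaviour monoids. Then $M_{j-1}=T_j\,\square\,M_j$.

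Acceptance of $w$ is a property of the return relation of $W_0$ at the left border of $\mathrm{ann}(1,{\vdash}w{\dashv},1)$. By (1), it depends only on $(\theta_0\,\square\,\eta_0)(w)$. Hence $M(L[m])\prec T_0\,\square\,M_0$. Repeated use of Lemma 4.3, followed by Lemma 4.2, gives
$$\deg L[m]\leq\max\{4,|Y_0|,|Y_1|,\dots,|Y_{a+b}|\}.\tag{3}$$
The sizes of the monoids $M_j$ do not occur in this bound. If all pebbles are weak, every $Y_j$ equals $Z$, which proves part (1).

For part (2), we still have $Y_j=Z$ for $j<a$. For $0\leq i\leq b$, put $p_i=|Y_{a+b-i}|\cdot|M_{a+b-i}|$. Then $p_0=sm$. For $i<b$, Lemma 4.5 and the size of a block product give
$$|Y_{a+b-i-1}|\leq3p_i,\qquad |M_{a+b-i-1}|\leq p_i\,2^{4p_i^2}.$$
So $p_{i+1}\leq2^{6p_i^2}$. By induction,
$$p_i\leq\exp_i\big(O(s^2m^2)\big),\tag{4}$$
with a constant that depends only on $i$. Every state set in (3) has size at most $3p_{b-1}$, and part (2) follows. $\square$

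### 4.5 Alternation

In an *alternating* pebble automaton, each state is existential or universal. A run tree gives an existential configuration one of its successors, and a universal configuration all of them. An input is accepted if there is a finite run tree whose leaves are accepting configurations or universal configurations without successors.

An *alternating walker* assigns to each state and letter a family of *choices*. Each choice is a set of pairs $(d,y')$ of a direction and a state. The *winning* pairs of a state and a position form the least set that contains every pair having a choice whose targets are all winning. A word is accepted if a designated state is winning at the first position.

The construction in the next proof is essentially that of Geffert and Okhotin [GO14].

**Lemma 4.6.** *The language of an alternating walker with state set $Y$ has degree at most $3\,(2|Y|)!$.*

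**Proof.** A word is accepted iff there is a linearly ordered set of state–position pairs that contains the initial pair, and in which every member has a choice whose targets are smaller members.

A one-way nondeterministic automaton can guess such a set. Its state between positions $t$ and $t+1$ is the ordered set restricted to these two positions. On reading the $t$-th letter, it checks that its old and new states are the restrictions of an ordered set on the positions $t-1,t,t+1$ in which the members at $t$ satisfy the condition. At the two ends, it checks that the initial pair is present and that no member lies outside the word.

Two linear orders that agree on the intersection of their domains have a common linear extension. So by induction on $t$, the local orders extend to a global one.

The automaton has $r<3\,(2|Y|)!$ states, and the syntactic monoid divides $B_r$. Apply Lemma 4.1. $\square$

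**Proof of Theorem 2.6.** Keep the notation $Z$ and $\Delta_j$, and put $D=3\,(2sm+2)!$. Let $j\geq1$, $z\in Z$, and $F\subseteq Z$. Call a $j$-tape *$(z,F)$-good* if there is a finite run tree from $z$, in the column of pebble $j$, with the following property. Each branch ends either in a universal configuration without successors, or with its first lift of pebble $j$, which leads to an element of $F$. Call a $0$-tape *good* if it is accepted.

We show by downward induction on $j$ that goodness of $j$-tapes, for all $(z,F)$, is determined by a morphism $\eta_j$ into a monoid of degree at most $D$.

Annotate a $j$-tape $ucv$ by $\eta_{j+1}$, or by the trivial morphism if $j$ is the last level. The letter $(\eta_{j+1}(u),c,\eta_{j+1}(v))$ determines the pairs $(z_1,F_1)$ for which $uc^iv$ is good. So an alternating walker with $sm+1$ states can test $(z,F)$-goodness on the annotated tape. It uses the extra state to find pebble $j$, and then simulates the automaton. Each transition is replaced by a set of targets, as follows.

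- A move is replaced by its single target.
- A lift of pebble $j$ is replaced by the empty set if it leads into $F$. Otherwise it has no replacement.
- A drop in row $i$ that leads to $z_1$ is replaced by any set $F_1$ such that $uc^iv$ is $(z_1,F_1)$-good. These targets lie in the current column, because the pebble is weak.

An existential state chooses a replacement of one transition. A universal state chooses one replacement of each transition and takes their union. For $j=0$, the walker starts in the initial configuration, and accepting configurations receive the empty choice. Cutting and joining finite run trees at drops and lifts shows that the test is correct.

Let $\theta$ be the product of the syntactic morphisms of these finitely many walkers. Let $\eta_j$ be the restriction of $\theta\,\square\,\eta_{j+1}$ to $\Delta_j^*$. By Lemmas 2.1, 4.3, and 4.6, its monoid has degree at most $D$. The case $j=0$ gives $\deg L[m]\leq D$.

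Finally, $D=2^{O(sm\log(2sm))}$. Compare this with $\deg P_3[m]\geq2^{m^3}$, and for $m=1$ with $\deg L_{k,n}\geq\exp_{k-1}(n)$. $\square$

## 5 A Matching Simulation

**Proof of Theorem 2.5.** Let $\mathcal A$ be a word automaton of type $(0,k)$ with $s$ states. Take the presentation $(\eta,W)$ of level $1$ from Section 4.4, with monoid $M$ and state set $Y$. By (4), $|Y||M|\leq\exp_{k-1}(O(s^2))$.

The weak automaton $\mathcal B$ imitates $\mathcal A$ as long as no pebble is down. When $\mathcal A$ drops pebble $1$, so does $\mathcal B$, which then simulates $W$ step by step. To obtain the annotated letter for a step, it drops pebble $2$ at the head. It computes the $\eta$-values of the prefix and the suffix by sweeps, returns to pebble $2$, and lifts it.

Whenever its head is on pebble $1$, the automaton $\mathcal B$ has two further options.

- If the state of $W$ is in $Z$, it may perform a lift of $\mathcal A$. This ends the call.
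- It may perform a right move of $W$ and take pebble $1$ along, guessing that $W$ will not return to the position just left.

After using the second option, $\mathcal B$ keeps in its state the $\eta$-value $l$ of the marked tape strictly to the left of pebble $1$. It updates $l$ each time the pebble advances. For the rest of the call, it forbids $W$ to move left of pebble $1$ and hides that pebble from $W$. It computes the value of a prefix as $l$ times the value of the factor from pebble $1$ up to, but excluding, the head. Taking the pebble to the left is symmetric, and the direction is fixed during a call.

All simulated steps are steps of $W$ on the tape with the original mark. Conversely, every call can be simulated by advancing the pebble at the last visits used in the proof of Lemma 4.5. So $\mathcal B$ is equivalent to $\mathcal A$.

The automaton $\mathcal B$ stores a state of $W$ and at most three elements of $M$. It therefore has $O(|Y||M|^3)$ states. For $k=1$ the monoid is trivial and this is $O(s)$. For $k\geq2$ it is $\exp_{k-1}(O(s^2))$. $\square$

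## 6 Conclusion

The equivalence of strong and weak pebbles on words and trees needs a non-elementary number of states, and on pictures it fails. Both facts have the same cause. Walks and weak pebbles can stack any number of layers of groups, but every simple group they produce is small. One strong pebble, dropped first, lets the automaton permute all the objects that its other pebbles can compare.

### 6.1 Remarks on the Height Fragment Technique

Three measures can be compared by what they ignore.

- The number of one-way states grows with every quantifier alternation and with every pebble.
- Group complexity is not increased by first-order quantifiers [Mat12].
- The degree is not increased by a block product with any monoid of small degree. This covers first-order quantifiers, two-way walks, and weak pebbles.

Corollary 2.4 also shows that such a measure is useful for a single word language. There the parameter is the size of the automaton instead of the height of the picture.

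### 6.2 Open Questions

For fixed $k\geq2$, the cost on words lies between $\exp_{k-1}(\Omega(s))$ and $\exp_{k-1}(O(s^2))$. We have not determined the innermost function. Our lower bound also holds on trees and for deterministic targets, but the matching simulation is nondeterministic and works on words.

**Problem 6.1.** Does a tower of height $k-1$ suffice on trees? Does it suffice if determinism has to be preserved?

Corollary 2.3 allows any number of weak pebbles to be dropped before the strong ones. Weak pebbles dropped after a strong one are different, as the languages $P_k$ show, and the degree gives no bound that is independent of their number.

**Problem 6.2.** On pictures, is every automaton with nested strong pebbles equivalent to one in which only the first pebble is strong?
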